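\documentclass[twocolumn,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Amplitude Damping Codes with\\ Asymptotically Optimal Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that correcting $t$ amplitude damping errors on $n$ qubits
costs $t\log_2 n$ redundant qubits, up to an additive term that depends
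only on $t$. The construction rests on the fact that one use of the
amplitude damping channel simulates two uses of a binary symmetric
channel. Binary BCH codes then give explicit stabilizer codes with
fewer than $t\log_2 n+3t$ redundant qubits for every $n\ge16t^4$. The
best earlier construction needs $(t+\lfloor t/2\rfloor)\log_2 n$.
Conversely, we prove that every code of dimension $K$ correcting $t$
amplitude damping errors, including degenerate and approximate codes,
satisfies $K\sum_{j\le t}\binom nj\le2^n$. For $t=2$ and $t=3$ we give
nonadditive families that come within $2.1$ and $3.8$ qubits of this
bound.
\end{abstract}

\section{Introduction}

Energy relaxation of a qubit is modelled by the amplitude damping (AD)
channel. For damping rate $\gamma$, its Kraus operators are
\begin{equation}
A_0=\begin{pmatrix}1&0\\0&\sqrt{1-\gamma}\end{pmatrix},\qquad
A_1=\begin{pmatrix}0&\sqrt\gamma\\0&0\end{pmatrix}.
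\end{equation}
A code for arbitrary errors also protects against this channel, but it
spends qubits on errors that are rare or absent. Leung et al.\
\cite{Leung} showed that adapting the code to the channel saves qubits,
and high-rate codes for a single AD error are known
\cite{Gottesman,Fletcher,SSSZ}.

For several errors, Duan, Grassl, Ji, and Zeng \cite{DGJZ} proved that
an $[[m,k,t+1]]$ code, concatenated with the dual-rail code, gives a
$[[2m,k]]$ code correcting $t$ AD errors. The rate is at most $1/2$, and
they left the construction of high-rate codes open. Jackson, Grassl, and
Zeng \cite{JGZ} obtained better parameters from other inner codes.
Later work includes generalized Shor codes \cite{ChangLai} and codes
obtained by partitioning a classical code \cite{EAB,KZ}. For fixed $t$
and large $n$, the smallest redundancy we know of from earlier AD
constructions is $(t+\lfloor t/2\rfloor)\log n+O(1)$. It comes from
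Gottesman's criterion for Calderbank-Shor-Steane (CSS) codes
\cite{Gottesman}, applied to asymmetric BCH codes \cite{SKR}. All
logarithms are to base two.

Less is known about lower bounds on the redundancy. There are linear
programming bounds \cite{OuyangLai}, a Hamming-type bound for
postselected correction \cite{DJM}, and a bound for exact codes of
constant excitation \cite{KZ}. The usual quantum Hamming bound was
recently proved for degenerate codes \cite{ZhangChen}, but AD codes need
not obey it.

In this paper we determine the redundancy up to a term independent of
$n$. If $K(n,t)$ is the largest dimension of an $n$-qubit code
correcting $t$ AD errors, then for all $n\ge16t^4$,
\begin{equation}\label{eq:main}
t\log n-\log t!-1\le n-\log K(n,t)<t\log n+3t.
\end{equation}
The upper bound comes from explicit stabilizer codes that are decoded as
binary BCH codes of length $2n$. The lower bound is a sphere-packing
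bound that assumes only the fidelity achieved by the code. The gain is
already large at moderate lengths. For example, $63$ qubits protect $21$
logical qubits against six AD errors, compared with $10$ in \cite{JGZ}.

\section{Correcting amplitude damping errors}

Let $\sigma=\ket0\bra1=(X+iY)/2$. For $T\subseteq\{1,\dots,n\}$, let
$\sigma_T$ and $Z_T$ act as $\sigma$ and $Z$, respectively, on the
qubits in $T$ and trivially elsewhere. The Kraus operator $A_T$ of $n$
channel uses acts as $A_1$ on $T$ and as $A_0$ elsewhere. We write
\[
B(n,t)=\sum_{j=0}^t\binom nj .
\]

An $((n,K))$ code $Q$ is the image of an isometry
$V\colon\CC^K\to(\CC^2)^{\otimes n}$. A stabilizer code with $K=2^k$ is
denoted by $[[n,k]]$. The \emph{redundancy} is $n-\log K$. A recovery is
a trace-preserving quantum operation with Kraus operators
$D_l\colon(\CC^2)^{\otimes n}\to\CC^K$. It achieves the entanglement
fidelity
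\[
F=K^{-2}\sum_{l,T}|\Tr D_lA_TV|^2 .
\]
As in \cite{DGJZ}, we call $Q$ a \emph{$t$-code} if it reaches the same
order of fidelity as a code correcting $t$ arbitrary errors. That is,
there are recoveries, possibly depending on $\gamma$, with
$1-F=O(\gamma^{t+1})$ as $\gamma\to0$.

For a $K\times K$ matrix $M$, the Frobenius norm satisfies
$\min_\lambda\|M-\lambda I\|_2^2=\|M\|_2^2-|\Tr M|^2/K$. Since
$\sum_{l,T}\|D_lA_TV\|_2^2=K$, we obtain
\begin{equation}\label{eq:fid}
K(1-F)=\sum_{l,T}\min_{\lambda\in\CC}\|D_lA_TV-\lambda I\|_2^2 .
\end{equation}
Both the construction and the bound will use this identity.

We first check that the concatenated codes and the CSS codes cannot
reach Eq.~\eqref{eq:main}. The codes of \cite{DGJZ} have redundancy at
least $n/2$. The main family of \cite{JGZ} turns an $[[m,k',t+1]]$ code
over qudits of dimension $2^{r-1}$ into an $[[rm-1,(r-1)k']]$ $t$-code.
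The quantum Singleton bound gives $k'\le m-2t$, so with $n=rm-1$ the
redundancy is at least
\[
m-1+2t(r-1)\ge2\sqrt{2tn}-2t-1 .
\]

Gottesman's criterion \cite[Section~8.7]{Gottesman} says that a CSS code
with $X$-distance $2t+1$ and $Z$-distance $t+1$ is a $t$-code. Such a
code pays separately for the two distances.

\begin{proposition}\label{prop:css}
An $[[n,k]]$ CSS code with $X$-distance at least $2t+1$ and $Z$-distance
at least $t+1$ satisfies
\[
n-k\ge\log B(k,t)+\log B(k,\lfloor t/2\rfloor).
\]
\end{proposition}
\begin{IEEEproof}
Let there be $r_X$ independent $X$-checks and $r_Z$ independent
$Z$-checks. Choose $r_X$ positions that form an information set for the
span of the $X$-checks. Suppose two $X$-errors of weight at most $t$
avoid these positions and have the same syndrome. Their product is a
stabilizer that is trivial on the information set, so they are equal.
Hence $2^{r_Z}\ge B(n-r_X,t)\ge B(k,t)$. In the same way,
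$2^{r_X}\ge B(k,\lfloor t/2\rfloor)$.
\end{IEEEproof}

For fixed $t$, every such code therefore has redundancy at least
$(t+\lfloor t/2\rfloor)\log n-O(1)$, even if it is degenerate.

\section{AD codes based on binary codes}

The separate cost of phase errors can be avoided by treating $Z$ as an
$X$-error together with a $Y$-error. The following lemma shows that this
matches the channel exactly.

\begin{lemma}\label{lem:bsc}
Let $p=(1-\sqrt{1-\gamma})/2$. Then
\begin{equation}\label{eq:kraus}
A_0=(1-p)I+pZ,\quad A_1=\sqrt{p(1-p)}\,(X+iY).
\end{equation}
If a uniformly random Pauli operator is applied before the AD channel
and undone afterwards, the resulting channel applies $X$ with
probability $p$ and, independently, $Y$ with probability $p$.
\end{lemma}
\begin{IEEEproof}
Eq.~\eqref{eq:kraus} follows from $1-2p=\sqrt{1-\gamma}$ and
$p(1-p)=\gamma/4$. The average removes the cross terms between distinct
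Pauli operators. This leaves $I$, $X$, $Y$, and $XY=iZ$ with
probabilities $(1-p)^2$, $p(1-p)$, $p(1-p)$, and $p^2$.
\end{IEEEproof}

In this sense one use of the AD channel simulates two uses of a binary
symmetric channel. Accordingly, to a word
$e=(u_1,v_1,\dots,u_n,v_n)\in\FF_2^{2n}$ we assign the operator
\[
E(e)=X^{u_1}Y^{v_1}\otimes\dots\otimes X^{u_n}Y^{v_n}.
\]
We have $E(e)E(e')=\pm E(e+e')$, and the two factors commute if and only
if
\[
[e,e']=\sum_i(u_iv_i'+v_iu_i')
\]
is zero. Below, $S^\perp$ is the dual of $S$ with respect to this form,
and $\wt$ is the Hamming weight on all $2n$ coordinates.

\begin{remark}
The Pauli probabilities in Lemma~\ref{lem:bsc} are well known
\cite{SKR}. The number $\wt(e)$ is the \emph{effective weight} of $E(e)$
introduced in \cite{JGZ}, where $X$ and $Y$ count once and $Z$ counts
twice. Recognizing it as a binary Hamming weight lets us use binary
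codes directly, with no concatenation.
\end{remark}

The next theorem combines the effective weight criterion of
\cite{Gottesman,JGZ} with the union stabilizer codes of \cite{GR}. We
prove it with an explicit fidelity bound. No randomization is needed.

\begin{theorem}\label{th:general}
Let $S\subseteq\FF_2^{2n}$ be a linear code with $S\subseteq S^\perp$.
Let $C$ be a union of cosets of $S^\perp$ with minimum Hamming distance
at least $2t+1$. Then there is an $((n,|C|/2^n))$ $t$-code, which is a
stabilizer code if $C=S^\perp$. A recovery independent of $\gamma$
achieves
\[
1-F\le3(n\gamma)^{t+1}.
\]
\end{theorem}
\begin{IEEEproof}
Let $Q_0$ be a stabilizer code whose generators are Hermitian multiples
of $E(s)$, with $s$ running over a basis of $S$. Its dimension is
$2^n/|S|=|S^\perp|/2^n$, and $E(e)Q_0$ is orthogonal to $E(e')Q_0$
unless $e+e'\in S^\perp$. Put $Q=\bigoplus_cE(c)Q_0$, where $c$ runs
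over representatives of the cosets in $C$. Then $\dim Q=|C|/2^n$.

Suppose $c+e+c'+e'\in S^\perp$ with $\wt(e),\wt(e')\le t$. Then $c+e+e'$
lies in $C$ and is within distance $2t$ of $c$, so $e=e'$. Hence the
spaces $E(e)Q$ with $\wt(e)\le t$ are mutually orthogonal. Use the
recovery with Kraus operators $V^\dag E(e)^\dag$ for $\wt(e)\le t$,
completed arbitrarily on the orthogonal complement of these spaces. Then
$D_lE(e)V$ is a multiple of $I$ for all $l$ whenever $\wt(e)\le t$.

By Eq.~\eqref{eq:kraus}, for $|T|=s$,
\[
A_T=\gamma^{s/2}\sum_{U\cap T=\emptyset}
p^{|U|}(1-p)^{n-s-|U|}\,\sigma_TZ_U .
\]
Here $\sigma_TZ_U$ is a linear combination of operators $E(e)$ with
$\wt(e)=s+2|U|$. Let $H_T$ be the sum of the terms with $s+2|U|>t$. Then
$D_l(A_T-H_T)V$ is a multiple of $I$, and Eq.~\eqref{eq:fid} gives
\[
1-F\le\frac1K\sum_{l,T}\|D_lH_TV\|_2^2\le\sum_T\|H_T\|^2 .
\]
Let $u_s$ be the least nonnegative integer with $s+2u_s\ge t+1$. The
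operator norm $\|H_T\|$ is at most $\gamma^{s/2}$ times the probability
of at least $u_s$ successes in $n-s$ independent trials with success
probability $p$. This probability is at most
$(np)^{u_s}\le(n\gamma)^{u_s}$. For $n\gamma\le1$ we conclude that
\[
1-F\le\sum_{s\ge0}\frac{(n\gamma)^{s+2u_s}}{s!}\le3(n\gamma)^{t+1}.
\]
For $n\gamma>1$ the claim is trivial.
\end{IEEEproof}

\begin{remark}
Since $X^xZ^z$ is proportional to $X^{x+z}Y^z$, a CSS code corresponds
to the classical $(u+v\,|\,u)$ construction, of distance
$\min\{d_X,2d_Z\}$. For pure codes this recovers Gottesman's criterion.
We will save redundancy by using a better binary code of length $2n$.
\end{remark}

We must pair the coordinates of a good binary code so that it contains
its dual. Label the coordinates by a set $\Omega\subseteq\FF_{2^m}$ with
$\Omega+1=\Omega$, and let each pair $\{x,x+1\}$, in either order, be
one qubit. Then $[e,e']=\sum_{x\in\Omega}e(x)e'(x+1)$. For a Boolean
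function $f$ on $\FF_{2^m}\cong\FF_2^m$, let $f^+$ be the word
$x\mapsto f(x+1)$ on $\Omega$. For any word $c$,
\begin{equation}\label{eq:check}
[f^+,c]=\sum_{x\in\Omega}f(x)c(x).
\end{equation}

\begin{lemma}\label{lem:flat}
Let $\Omega$ be a disjoint union of sets $\Phi\setminus\{0,1\}$, where
each $\Phi$ is an affine $\FF_2$-subspace of dimension greater than $2w$
with $\Phi+1=\Phi$. If $f$ and $g$ are Boolean functions of degree at
most $w$ with $f(0)=g(0)=0$, then $[f^+,g^+]=0$.
\end{lemma}
\begin{IEEEproof}
By Eq.~\eqref{eq:check}, $[f^+,g^+]$ is the sum of $f(x)g(x+1)$ over
$\Omega$. This function has degree at most $2w$, so its sum over each
$\Phi$ is zero. It also vanishes at $x=0$ and $x=1$.
\end{IEEEproof}

We can now state the main construction.

\begin{theorem}\label{th:bch}
Let $t\ge1$. There is an $[[n,k]]$ $t$-code with $k\ge n-tm$ in each of
the following cases:
\begin{itemize}
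\item[(a)] $n=2^{m-1}-1$ and $2t<2^{\lceil m/2\rceil}$;
\item[(b)] $n\ge16t^4$ and $m=\lceil\log n\rceil+2$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
Let $w=\lfloor\log2t\rfloor$, and let $\tr$ be the trace from
$\FF_{2^m}$ to $\FF_2$. Consider the functions
\begin{equation}\label{eq:trace}
f(x)=\tr\Bigl(\sum_{j=1}^ta_jx^{2j-1}\Bigr),\qquad a_j\in\FF_{2^m}.
\end{equation}
They vanish at $0$. Each exponent is smaller than $2^{w+1}-1$, so it has
at most $w$ ones in binary, and $f$ has degree at most $w$.

Suppose that $\Omega$ is as in Lemma~\ref{lem:flat} and has $2n$
elements. The words $f^+$ form a code $S\subseteq S^\perp$ of dimension
at most $tm$. By Eq.~\eqref{eq:check}, every $c\in S^\perp$ satisfies
$\sum_{x\in\Omega}c(x)x^i=0$ for odd $i<2t$. Squaring extends this to
all $1\le i\le2t$. The elements of $\Omega$ are distinct and nonzero, so
by the Vandermonde determinant a nonzero $c$ has weight at least $2t+1$.
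Theorem~\ref{th:general} with $C=S^\perp$ gives $k=n-\dim S\ge n-tm$.

It remains to choose $\Omega$. In case (a) we have $2w<m$, and we take
$\Omega=\FF_{2^m}\setminus\{0,1\}$.

In case (b), work in the quotient $G=\FF_{2^m}/\{0,1\}$, whose points
are the pairs $\{x,x+1\}$. The preimage of a $2w$-dimensional affine
subspace of $G$ is an admissible $\Phi$. Put $L=4^w$. Then
$L^2\le16t^4\le n$ and $|G|\ge2n\ge n+L^2$. Choose a subspace
$W\subseteq G$ of size $L^2$ and identify it with $\FF_L^2$. Its $L+1$
lines through the origin are $\FF_2$-subspaces of dimension $2w$, and
any two meet only in $0$.

Choose $0\le b<L$ with $b\equiv-n\pmod L$. Then $n=aL+b(L-1)$ for an
integer $a\ge0$. Take $b$ of the lines with the origin removed. The set
$G\setminus W$ has at least $n$ points and is a union of cosets of any
fixed line, so we can also take $a$ of these cosets. These disjoint sets
contain $n$ points in total, and their preimage is the required
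$\Omega$.
\end{IEEEproof}

The stabilizer measurements reveal the power sums
$\sum_xe(x)x^{2j-1}$. The error can therefore be found by any algebraic
decoder for binary BCH codes \cite{MS}.

\begin{remark}
The range of $t$ in (a) is the range in which Steane \cite{Steane}
showed that primitive BCH codes contain their Euclidean duals. Passing
from a CSS code on $2n$ paired qubits to a stabilizer code on $n$ qubits
is known as symplectic halving \cite{KP,BDB}. In general it may halve
the minimum distance. Here the binary distance becomes the effective
distance, which is what amplitude damping requires.
\end{remark}

\begin{example}
Take $t=1$ and $m=4$. The linear functions with $f(1)=0$ give the
$Z$-checks of the Hamming code, and one with $f(1)=1$ gives
$X^{\otimes7}$ if the pairs are suitably ordered. This is the known
$[[7,3]]$ $1$-code \cite{Fletcher}.

Take $t=2$ and $m=5$. The qubits are the $15$ pairs $\{x,x+1\}$ in
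$\FF_{32}\setminus\{0,1\}$. Let $f$ run over $\tr(ax)$ and $\tr(ax^3)$,
with $a$ in a basis of $\FF_{32}$. The ten generators act on the qubit
$(x,x+1)$ as $X^{f(x+1)}Y^{f(x)}$, up to a phase. They define a
$[[15,5]]$ $2$-code. For the same $k$ and $t$, the length is $22$ in
\cite{DGJZ} and $21$ with the shortening of \cite{JGZ}.
\end{example}

Nonlinear binary codes give a further gain. For even $m\ge6$, the
extended Preparata and Goethals codes have parameters
$(2^m,2^{2^m-2m},6)$ and $(2^m,2^{2^m-3m+1},8)$. Both are unions of
cosets of the Reed-Muller code $\RM(m-3,m)$, the Euclidean dual of
$\RM(2,m)$ \cite{MS,GR}. Grassl and R\"otteler \cite{GR} used this
structure to build codes for arbitrary errors.

\begin{theorem}\label{th:prep}
Let $m\ge6$ be even and $n=2^{m-1}-1$. There are an
$((n,2^{n+1-2m}))$ $2$-code and an $((n,2^{n+2-3m}))$ $3$-code.
\end{theorem}
\begin{IEEEproof}
Let $\Omega=\FF_{2^m}\setminus\{0,1\}$, and let $S$ consist of the words
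$f^+$ with $\deg f\le2$ and $f(0)=0$. Lemma~\ref{lem:flat} gives
$S\subseteq S^\perp$.

Let $\hat C$ be the Preparata code if $t=2$ and the Goethals code if
$t=3$. Form $C$ by keeping the words that vanish at position $1$ and
restricting them to $\Omega$. Then $C$ has minimum distance at least
$2t+1$. Since $\hat C$ is invariant under adding the all-one word,
$|C|=|\hat C|/2$.

Extend any $c\in S^\perp$ by $c(1)=0$ and $c(0)=\sum_{x\in\Omega}c(x)$.
The extended word has even weight. By Eq.~\eqref{eq:check}, it has zero
Euclidean product with every $f\in\RM(2,m)$ that vanishes at $0$. Hence
it lies in $\RM(m-3,m)$, and so $C+c=C$. Theorem~\ref{th:general} now
gives a $t$-code of dimension $|\hat C|/2^{n+1}$. Substituting
$2^m=2n+2$ gives the stated values.
\end{IEEEproof}

These dimensions equal $2^n/(2(n+1)^t)$. For $n\ge31$ and
$t\in\{2,3\}$ we have $2(n+1)^t<3^t\binom nt$. By the quantum Hamming
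bound \cite{ZhangChen}, no code correcting $t$ arbitrary errors has
these parameters.

Table~\ref{tab:codes} lists the first codes of both constructions. The
CSS column uses primitive BCH codes $C_1$ and $C_2$ of designed
distances $2t+1$ and $t+1$, with $k=\dim C_1+\dim C_2-n$. For odd $t$,
the code $C_2$ is the even-weight subcode of the code of designed
distance $t$. The new codes do not improve on the short codes with very
few logical qubits, such as the $[[21,1]]$ $4$-code of \cite{JGZ}.

\begin{table}[t]
\centering
\begin{tabular}{ccccccc}
\hline
$n$&$t$&\cite{JGZ}&CSS&Thm.~\ref{th:bch}&Thm.~\ref{th:prep}&bound\\
\hline
15 &2&-- &3  &5  &-- &8\\
\hline
31 &2&-- &16 &19 &20 &22\\
31 &3&-- &10 &13 &15 &18\\
\hline
63 &2&-- &45 &49 &-- &52\\
63 &3&-- &38 &42 &-- &47\\
63 &4&-- &27 &35 &-- &43\\
63 &5&18 &23 &28 &-- &40\\
63 &6&10 &12 &21 &-- &36\\
63 &7&6  &5  &14 &-- &33\\
\hline
127&2&-- &106&111&112&114\\
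127&3&-- &98 &103&105&108\\
127&4&-- &85 &95 &-- &103\\
127&5&-- &77 &87 &-- &99\\
127&6&60 &64 &79 &-- &94\\
127&7&54 &56 &71 &-- &90\\
\hline
\end{tabular}
\medskip
\caption{Number of logical qubits of $t$-codes of length $n$. The third
column shows the codes of this length tabulated in \cite{JGZ}. The last
column is $\lfloor n-\log B(n,t)\rfloor$, from
Theorem~\ref{th:bound}.\label{tab:codes}}
\end{table}

\section{A sphere-packing bound for AD codes}

Two things prevent a direct count of error spaces. Correction is only
approximate, and different errors may act dependently on the code. The
first difficulty disappears in the limit $\gamma\to0$.

\begin{lemma}\label{lem:limit}
Suppose that, along a sequence $\gamma\to0$, there are $((n,K))$ codes
and recoveries with $1-F=o(\gamma^t)$. Then there is an isometry
$V\colon\CC^K\to(\CC^2)^{\otimes n}$ such that
$V^\dag\sigma_T^\dag\sigma_UV$ is a multiple of $I$ whenever
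$|T|,|U|\le t$.
\end{lemma}
\begin{IEEEproof}
Every recovery can be written with $2^nK$ Kraus operators of norm at
most one. Pass to a subsequence along which the encodings $V_\gamma$ and
the Kraus operators $D_{\gamma,l}$ converge, say to $V$ and $D_l$. Then
$V$ is an isometry and $\sum_lD_l^\dag D_l=I$.

Let $|T|\le t$. By Eq.~\eqref{eq:fid}, the squared distance of
$\gamma^{-|T|/2}D_{\gamma,l}A_TV_\gamma$ from the multiples of $I$ is at
most $K\gamma^{-t}(1-F)$, which tends to zero. Since
$\gamma^{-|T|/2}A_T\to\sigma_T$, we get $D_l\sigma_TV=\mu_{l,T}I$ for
some scalars $\mu_{l,T}$. Therefore
$V^\dag\sigma_T^\dag\sigma_UV=\sum_l\overline{\mu_{l,T}}\,\mu_{l,U}I$.
\end{IEEEproof}

For the second difficulty we use the fact that the operators $\sigma_T$
commute. A linear relation among them on the code reduces the number of
error spaces, but it also shrinks the space into which they must fit. We
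compare the two effects by Kleitman's inequality \cite{Kleitman}: if a
family $\cL$ of subsets of $\{1,\dots,n\}$ is closed under taking
supersets and a family $\cB$ is closed under taking subsets, then
\begin{equation}\label{eq:kleitman}
|\cL\cap\cB|\le2^{-n}|\cL|\,|\cB| .
\end{equation}

\begin{theorem}\label{th:bound}
Every $((n,K))$ $t$-code satisfies
\[
K\sum_{j=0}^t\binom nj\le2^n .
\]
The same holds under the weaker hypothesis of Lemma~\ref{lem:limit}, in
which the code may depend on $\gamma$.
\end{theorem}
\begin{IEEEproof}
Let $Q$ be the image of the isometry from Lemma~\ref{lem:limit}. The
operators $\sigma_T$ form a basis of a commutative algebra $\cA$ of
dimension $2^n$. Let $\cA_t$ be the span of those with $|T|\le t$, and
define
\[
J=\{f\in\cA: fQ=0\},\qquad M=\operatorname{span}(\cA Q).
\]
The set $J$ is an ideal, and $\dim J<2^n$ because $I\notin J$. Put
$d=\dim\cA_t-\dim(J\cap\cA_t)$.

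First we pack the error spaces into $M$. By Lemma~\ref{lem:limit},
$V^\dag f^\dag gV=\langle f,g\rangle I$ defines a positive semidefinite
form on $\cA_t$. Its null space is $J\cap\cA_t$. Choose $f_1,\dots,f_d$
orthonormal for this form. The spaces $f_iQ\subseteq M$ are mutually
orthogonal and have dimension $K$, so
\begin{equation}\label{eq:pack}
Kd\le\dim M .
\end{equation}

Next we bound $\dim M$. Let $\ket U$ be the basis state with ones
exactly on $U$. We have $\bra\emptyset\sigma_T\ket U=\delta_{TU}$, so
the linear map $f\mapsto\bra\emptyset f$ is injective on $\cA$. If
$f\in J$ and $g\in\cA$, then $fgQ=gfQ=0$. Thus $M$ is annihilated by
$\dim J$ independent linear functionals, and
\begin{equation}\label{eq:room}
\dim M\le2^n-\dim J .
\end{equation}

Finally we bound $d$. Order the sets $T$ by size, and break ties by
$\sum_{i\in T}2^i$. The \emph{leading set} of a nonzero
$f=\sum_Tc_T\sigma_T$ is the largest $T$ with $c_T\ne0$. Let $\cL$ be
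the family of leading sets of nonzero elements of $J$, and let
$\cB=\{T:|T|\le t\}$. An element lies in $\cA_t$ exactly when its
leading set lies in $\cB$. Gaussian elimination therefore gives
\[
\dim J=|\cL|,\qquad\dim(J\cap\cA_t)=|\cL\cap\cB| .
\]
Suppose $f\in J$ has leading set $T$ and $i\notin T$. Multiplication by
$\sigma_{\{i\}}$ removes the terms that contain $i$ and preserves the
order of the others. Hence $\sigma_{\{i\}}f\in J$ has leading set
$T\cup\{i\}$, and $\cL$ is closed under taking supersets. By
Eq.~\eqref{eq:kleitman},
\begin{equation}\label{eq:rank}
d=|\cB|-|\cL\cap\cB|\ge2^{-n}B(n,t)\,(2^n-\dim J).
\end{equation}
Combine Eqs.~\eqref{eq:pack}--\eqref{eq:rank} and divide by
$2^n-\dim J$.
\end{IEEEproof}

\begin{remark}
Dutta, Jain, and Mandayam \cite{DJM} state the same inequality for
postselected correction, under conditions that require errors of
different orders to have orthogonal images. Theorem~\ref{th:bound}
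concerns trace-preserving recovery and assumes no orthogonality. For
exact codes with constant excitation $N$, Kreindel and Zabokritskiy
\cite{KZ} prove $K\binom Nt\le\binom n{N-t}$. Their proof also packs
error spaces and bounds the rank of the errors by an algebraic argument.
The new steps here are to pack into $M$ and to apply
Eq.~\eqref{eq:kleitman}.
\end{remark}

\begin{corollary}
Eq.~\eqref{eq:main} holds for all $t\ge1$ and $n\ge16t^4$. In
particular, the least redundancy of a $t$-code is $(1+o(1))\,t\log n$
whenever $t=n^{o(1)}$.
\end{corollary}
\begin{IEEEproof}
The upper bound is Theorem~\ref{th:bch}(b). The lower bound follows from
Theorem~\ref{th:bound} and
\[
B(n,t)\ge\frac{n^t}{t!}\Bigl(1-\frac{t(t-1)}{2n}\Bigr)
\ge\frac{n^t}{2\,t!}.
\]
For the last statement, use $\log t!\le t\log t$.
\end{IEEEproof}

For the codes of Theorem~\ref{th:prep}, the ratio between the bound and
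the dimension is $2(n+1)^t/B(n,t)$. This is at most $4(1+1/n)$ for $t=2$
and at most $12(1+1/n)^3$ for $t=3$. As $n\ge31$, no $t$-code of the
same length exceeds them by $2.1$ or $3.8$ logical qubits, respectively.

\section{Generalizations}

The number of errors may also grow linearly with the length. The usual
Gilbert-Varshamov argument \cite{CRSS} then takes the place of the BCH
codes. Let $h$ be the binary entropy function.

\begin{proposition}
Let $0<\tau\le0.11$ and $t=\lfloor\tau n\rfloor$. As $n\to\infty$,
\[
1-2h(\tau)-o(1)\le\frac{\log K(n,t)}n\le1-h(\tau)+o(1).
\]
\end{proposition}
\begin{IEEEproof}
The upper bound follows from Theorem~\ref{th:bound}. For the lower
bound, let $r=\lceil2nh(\tau)\rceil\le n$, so that $B(2n,2t)\le2^r$.
Choose $S\subseteq S^\perp$ of dimension $r$ uniformly at random. The
symplectic group is transitive on nonzero words, so each lies in
$S^\perp$ with probability at most $2^{-r}$. Hence for some $S$ the code
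$S^\perp$ has no nonzero word of weight at most $2t$, and
Theorem~\ref{th:general} applies.
\end{IEEEproof}

For comparison, dual-rail codes with outer codes on the
Gilbert-Varshamov bound have positive rate only up to
$\tau\approx0.095$. The half-filled qubit codes of \cite{KZ} reach
$\tau\approx0.076$. Both of these families correct the Kraus operators
exactly, which is a stronger property than being a $t$-code.

The sphere-packing bound extends to the bosonic AD channel truncated to
$q$ levels \cite{GKWYZ}. Its Kraus operators are
\[
A_j=\sum_{i=j}^{q-1}\sqrt{\tbinom ij\gamma^j(1-\gamma)^{i-j}}\,
\ket{i-j}\bra i ,
\]
and $t$-codes are defined by the same fidelity condition.

\begin{proposition}
A $t$-code of dimension $K$ on $n$ such systems satisfies
\[
K\cdot\Bigl|\Bigl\{\alpha\in\{0,\dots,q-1\}^n:
\textstyle\sum_i\alpha_i\le t\Bigr\}\Bigr|\le q^n .
\]
\end{proposition}
\begin{IEEEproof}
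Let $a=\sum_{i=1}^{q-1}\sqrt i\,\ket{i-1}\bra i$. Then
$\gamma^{-j/2}A_j\to a^j/\sqrt{j!}$, so Lemma~\ref{lem:limit} holds for
the monomials $a^\alpha=\bigotimes_ia^{\alpha_i}$ of total degree at
most $t$. The $q^n$ monomials span a commutative algebra, and
$\bra0a^\alpha\ket\beta\ne0$ exactly when $\alpha=\beta$. This gives
Eqs.~\eqref{eq:pack} and \eqref{eq:room} with $q^n$ in place of $2^n$.
Order the monomials by total degree and then lexicographically. As
before, the leading exponents of $J$ are closed under increasing a
coordinate. The FKG inequality \cite{FKG} for the uniform measure on
$\{0,\dots,q-1\}^n$ gives Eq.~\eqref{eq:kleitman} with $q^{-n}$ in place
of $2^{-n}$, and the rest of the proof is unchanged.
\end{IEEEproof}

\section{Conclusions}

For every fixed $t$, the largest $t$-code on $n$ qubits has dimension
$\Theta(2^n/n^t)$, and explicit stabilizer codes attain this order. This
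settles the asymptotic form of the high-rate problem raised in
\cite{DGJZ}. The constant remains open: for the codes of
Theorem~\ref{th:bch}(a), the gap to Theorem~\ref{th:bound} is
asymptotically at most a factor of $2^tt!$. The optimal rate for a
linear number of errors is also open. Unlike the dual-rail codes, our
codes do not have constant excitation, and we do not know whether codes
with that property can reach redundancy $(t+\frac12)\log n+O(1)$.

\end{document}
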